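# Hadwiger's parallelogram problem: at most four exceptional points, and a space curve with no rhombus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aslam, Chen, Frick, Saloff-Coste, Setiabrata and Thomas proved that the vertices of inscribed parallelograms are dense in every Jordan curve in $\mathbb R^3$. We prove that all but at most four points of the curve are such vertices, and that one connected family of parallelograms suffices. The result is optimal in three respects. Four exceptional points can occur. Collinear parallelograms cannot be excluded, even for polygons. Finally, an explicit trigonometric Jordan curve with a single singular point inscribes no rhombus, so the rhombus theorem of Guggenheimer and Makeev does not extend to continuous curves.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$. A *Jordan curve* is a continuous injection $\gamma:\mathbb T\to\mathbb R^d$.

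A *parallelogram* consists of four distinct points with $A_1+A_3=A_2+A_4$. It is *flat* if the points are collinear. Flat parallelograms are allowed, as in [1, 6]. The *side ratio* is the shorter side length divided by the longer. A *rhombus* is a parallelogram of side ratio $1$; it is never flat, because its vertices are distinct.

A parallelogram is *inscribed* in $\gamma$ if its vertices lie on $\gamma$. It is *ordered* if moreover $A_1,A_2,A_3,A_4$ occur on $\gamma$ in this cyclic order. We topologize parallelograms by the Hausdorff distance between their vertex sets.

### Previous results

Hadwiger [6] conjectured in 1971 that every Jordan curve in $\mathbb R^3$ inscribes a parallelogram. The best results I know in space are these.

- Every regular $C^1$ Jordan curve inscribes a rhombus. This is due to Makeev [8], after Guggenheimer [5] for $C^2$ curves; see also Vrećica and Živaljević [12].
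- For every Jordan curve, the vertices of inscribed parallelograms are dense in the curve. This is the theorem of Aslam et al. [1, Theorem 2.4].

More is known in the plane. Every planar Jordan curve inscribes a rhombus (Nielsen [9]), and in fact uncountably many (Fung [3]). Schwartz [10] proved a trichotomy for inscribed rectangles, which implies that all but at most four points of a planar Jordan curve are vertices of rectangles. Recent symplectic results give rectangles of every shape on rectifiable curves (Asano and Ike [2]) and a positive measure of shapes on all Jordan curves (Greene and Lobb [4]). None of these theorems applies to general space curves.

### New results

**Theorem A.** Every Jordan curve in $\mathbb R^3$ has a connected family $\mathcal F$ of ordered inscribed parallelograms with the following property. Let $E$ be the set of points of the curve that are not vertices of members of $\mathcal F$. Then at least one of the following holds.

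- (a) $\mathcal F$ is compact and contains a rhombus, and $E=\emptyset$.
- (b) $\mathcal F$ contains parallelograms of every side ratio in $(0,1]$, and $|E|\le4$.
- (c) $\mathcal F$ has members of arbitrarily small diameter, and $|E|\le2$.

In particular, **all but at most four points of every Jordan curve in $\mathbb R^3$ are vertices of inscribed parallelograms.** The number four is attained by the curve $(\cos\theta,\sin\theta,\cos2\theta)$.

Lifting a planar curve to the paraboloid $z=x^2+y^2$ recovers Schwartz's four-point bound for rectangles. The same bound follows for Jordan curves on a round sphere, where every inscribed parallelogram is a rectangle.

The three cases are modelled on Schwartz's trichotomy. He conjectured that his third case never occurs for planar rectangles, which would imply Toeplitz's square peg conjecture. In space, case (c) can be the only possibility.

**Theorem B.** Let $0<\varepsilon\le10^{-5}$, put $x=\sin^2(\theta/2)$, and define
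$$
\gamma_\varepsilon(\theta)=\bigl(x,\ x^2(1+4\varepsilon\sin\theta),\ x^3(1+9\varepsilon\sin\theta)\bigr),\qquad \theta\in\mathbb R/2\pi\mathbb Z .
$$
This is a Jordan curve whose derivative vanishes only at $\theta=0$. Every parallelogram inscribed in it, ordered or not, has side ratio less than $50000\,\varepsilon$. In particular, **it inscribes no rhombus.**

Thus one singular point destroys the Guggenheimer–Makeev theorem, Nielsen's theorem has no analogue in space, and no positive lower bound on the side ratio can be added to Hadwiger's conjecture.

The next theorem concerns flat parallelograms.

**Theorem C.**

1. There is a simple closed polygon in $\mathbb R^3$ with nine vertices, containing a segment no point of which is a vertex of a non-flat inscribed parallelogram.
2. Every piecewise real-analytic Jordan curve in $\mathbb R^3$ inscribes a non-flat ordered parallelogram.

Here *piecewise real-analytic* means analytic on each of finitely many closed parameter intervals, endpoints included. The derivative may vanish, so cusps are allowed. By part 1, both Theorem A and the density theorem of [1] become false if flat parallelograms are excluded. I do not settle whether part 2 holds for all continuous curves.

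The four-point bound also has a sharp version in every odd dimension. Call a point $p$ of a Jordan curve in $\mathbb R^d$ a *splitting point* if the curve can be cut at $p$ and at most $d$ other points into arcs that reassemble by translations into two closed loops. Precisely, the arcs must form two nonempty groups, in each of which the displacement vectors sum to zero.

**Theorem D.** For odd $d\ge3$, all but at most $d+1$ points of a Jordan curve in $\mathbb R^d$ are splitting points. This bound is attained for every such $d$.

The sphere of two-colourings used below goes back to Hobby and Rice [7], and its application to parallelograms comes from [1]. The idea of counting the points missed by a connected family is Schwartz's [10]. We obtain the family directly from the Borsuk–Ulam theorem, without polygonal approximation.

## 2. Connected families of colourings

Fix $k\ge2$ and a Jordan curve $\gamma:\mathbb T\to\mathbb R^{2k-1}$.

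A *colouring* is a locally constant function $s$ with values $\pm1$, defined on $\mathbb T$ minus at most $2k$ points, which changes sign at each omitted point. The omitted points are its *cuts*, and their number is even. Let $S$ be the set of colourings with the $L^1$ metric. Write $\pm\mathbf1$ for the two constant colourings.

Set $\Phi(\pm\mathbf1)=0$. For nonconstant $s$, let $\Phi(s)$ be the sum of the displacement vectors of $\gamma$ over the positive arcs, minus the corresponding sum over the negative arcs. If the cuts are $t_1,\dots,t_{2j}$ in cyclic order, then
$$
\Phi(s)=\pm2\sum_{i=1}^{2j}(-1)^i\gamma(t_i). \tag{1}
$$
Put $Z=\Phi^{-1}(0)$. Clearly $Z=-Z$.

For $\xi$ in the unit sphere $\mathbb S^{2k}\subset\mathbb R^{2k+1}$, let $\tau_0=0$ and $\tau_i=\xi_1^2+\dots+\xi_i^2$. Colour each nonempty interval $(\tau_{i-1},\tau_i)$ with the sign of $\xi_i$. The number of sign changes on $\mathbb T$ is even and at most $2k+1$, so this defines a colouring $\pi(\xi)$. The map $\pi:\mathbb S^{2k}\to S$ is continuous, odd and surjective. Also
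$$
\Phi(\pi(\xi))=\sum_{i=1}^{2k+1}\operatorname{sgn}(\xi_i)\bigl(\gamma(\tau_i)-\gamma(\tau_{i-1})\bigr)
$$
is continuous and odd in $\xi$. Hence $Z$ is compact.

We use a standard fact: in a compact metric space, a component and a closed set disjoint from it can be separated by a clopen set.

**Lemma 1.** Some component $C$ of $Z$ satisfies $C=-C$.

*Proof.* Suppose not. Each component $C$ then has a clopen neighbourhood $W$ in $Z$ disjoint from $-C$. The set $V=W\setminus(-W)$ is clopen, contains $C$, and is disjoint from $-V$. Cover $Z$ by finitely many such sets $V_1,\dots,V_n$.

Given $s\in Z$, take the least $i$ with $s\in V_i\cup(-V_i)$. Put $h(s)=1$ if $s\in V_i$, and $h(s)=-1$ otherwise. Then $h$ is continuous and odd on $Z$. Extend it to a continuous function $h:S\to\mathbb R$ by Tietze's theorem. The map
$$
\xi\longmapsto\bigl(\Phi(\pi(\xi)),\ h(\pi(\xi))-h(-\pi(\xi))\bigr)
$$
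is a continuous odd map $\mathbb S^{2k}\to\mathbb R^{2k}$ without zeros. This contradicts the Borsuk–Ulam theorem. ∎

**Lemma 2.** There is a nonempty connected set $F\subset Z\setminus\{\pm\mathbf1\}$ of one of the following types:

- (I) $F$ is compact and $F=-F$;
- (II) the closure of $F$ contains both $\mathbf1$ and $-\mathbf1$.

*Proof.* Take $C$ from Lemma 1. If $\mathbf1\notin C$, then $F=C$ has type (I).

Otherwise $C$ contains both constants. By Zorn's lemma there is a minimal compact connected set $K\subset C$ containing both. Put $F=K\setminus\{\pm\mathbf1\}$. Since $K$ has no isolated points, the closure of $F$ contains $\pm\mathbf1$.

Suppose $F$ is the disjoint union of nonempty relatively closed sets $F_1,F_2$. Each $K_i=F_i\cup\{\pm\mathbf1\}$ is a proper compact subset of $K$. By minimality, $\mathbf1$ and $-\mathbf1$ lie in different components of $K_i$. So $K_i$ is the disjoint union of closed sets $K_i^+\ni\mathbf1$ and $K_i^-\ni-\mathbf1$. Then $K_1^+\cup K_2^+$ and $K_1^-\cup K_2^-$ disconnect $K$, a contradiction. Hence $F$ is connected. ∎

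If $s$ has exactly $2k$ cuts, then the cuts vary continuously at $s$. Indeed, choose small disjoint intervals around them. Any colouring close enough to $s$ has a cut in each interval. It therefore has exactly one in each and no others, and it agrees with $s$ outside the intervals.

**Lemma 3.** Suppose every nonconstant member of $Z$ has exactly $2k$ cuts. Let $E\subset\mathbb T$ be the set of points that are not a cut of any member of $F$. Then $E=\emptyset$ in type (I), and $|E|\le2k$ in type (II).

*Proof.* For $p\in E$, the function $s\mapsto s(p)$ is locally constant on $F$, hence constant. This is impossible if $F=-F$.

In type (II), each point of $E$ therefore has a fixed colour. As $s\to\mathbf1$ in $F$, the lengths of the $k$ negative arcs tend to zero. These arcs cannot continue to cover $k+1$ fixed points, so at most $k$ points of $E$ are negative. Letting $s\to-\mathbf1$ shows that at most $k$ are positive. ∎

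## 3. Proofs of Theorems D and A

### Proof of Theorem D

Write $d=2k-1$. The total displacement of $\gamma$ is zero. So $\gamma(p)$ is a splitting point exactly when some nonconstant $s\in Z$ has at most $2k-1$ cuts other than $p$. If some nonconstant $s\in Z$ has fewer than $2k$ cuts, every point is a splitting point. Otherwise Lemma 3 gives the bound.

For sharpness, consider the curve
$$
u\longmapsto(u,u^2,\dots,u^{k-1},\operatorname{Re}u^k)\in\mathbb C^{k-1}\times\mathbb R,\qquad |u|=1 .
$$
Let $u_1,v_1,\dots,u_j,v_j$ be the cuts of a nonconstant member of $Z$, in cyclic order. By (1), the disjoint sets $\{u_i\}$ and $\{v_i\}$ have equal power sums in degrees $1,\dots,k-1$. If $j<k$, Newton's identities would make these sets equal. Thus $j=k$. The elementary symmetric functions $e_1,\dots,e_{k-1}$ of the two sets agree, and their values of $e_k$ must differ.

For $k$ complex numbers of modulus one, $e_{k-i}=e_k\overline{e_i}$. Comparing this identity for the two sets gives $e_1=\dots=e_{k-1}=0$. So the $u_i$ are the $k$th roots of a number $\zeta$, and the $v_i$ are the $k$th roots of a number $\zeta'\ne\zeta$.

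The last coordinate of (1) gives $\operatorname{Re}\zeta=\operatorname{Re}\zeta'$. Hence neither number is $\pm1$. The $2k$ points with $u^k=\pm1$ are therefore not splitting points. ∎

### Proof of Theorem A

Take $k=2$. Since $\gamma$ is injective, (1) shows that no member of $Z$ has exactly two cuts. Every nonconstant $s\in Z$ therefore has four cuts and determines an ordered parallelogram, which depends continuously on $s$. Let $\mathcal F$ be the family determined by the set $F$ of Lemma 2. It is connected, and Lemma 3 applies.

The two positive arcs of $s$ span opposite sides of the parallelogram. Call their common side length $\ell_+(s)$, and define $\ell_-(s)$ likewise. The function $\rho=\ell_+/\ell_-$ is positive and continuous, and $\rho(-s)=1/\rho(s)$.

If $F$ has type (I), then $\rho$ takes the value $1$ by connectedness, and (a) holds.

Suppose $F$ has type (II), so that $|E|\le4$. By uniform continuity of $\gamma$,
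$$
\ell_-(s)\to0\ \text{ as }s\to\mathbf1,\qquad \ell_+(s)\to0\ \text{ as }s\to-\mathbf1. \tag{2}
$$
If the diameters in $\mathcal F$ are bounded away from zero, so is $\ell_++\ell_-$. Then (2) and connectedness give $\rho(F)=(0,\infty)$, and (b) holds.

It remains to show that $|E|\le2$ when $\mathcal F$ has arbitrarily small members. Suppose three points of $E$ divide $\mathbb T$ into three open arcs. The number of cuts in each arc is locally constant on $F$, hence constant. Since $\gamma^{-1}$ is uniformly continuous, a sufficiently small member has all its cuts in a short interval, which misses one of the three arcs. So no member of $F$ has a cut in that arc. The arc then has the same colour for all members of $F$. This contradicts the fact that the closure of $F$ contains both $\mathbf1$ and $-\mathbf1$. Thus (c) holds.

Finally, a parallelogram inscribed in $(\cos\theta,\sin\theta,\cos2\theta)$ projects to a parallelogram inscribed in a circle, so it is ordered. The case $k=2$ of the sharpness argument for Theorem D shows that the four points with $\theta\in\frac\pi2\mathbb Z$ are not vertices. ∎

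## 4. Proof of Theorem B

The first coordinate of $\gamma_\varepsilon$ determines $\cos\theta$. When $x\ne0$, the second then determines $\sin\theta$. So $\gamma_\varepsilon$ is injective. The derivative of $x$ vanishes only at $0$ and $\pi$. At $\pi$ the second coordinate has derivative $-4\varepsilon\neq0$.

Put $r=x^2\sin\theta$, so that
$$
\gamma_\varepsilon=(x,\ x^2+4\varepsilon r,\ x^3+9\varepsilon xr).
$$
Let $A_1,\dots,A_4$ be any inscribed parallelogram, and write $x_i,r_i$ for the values at $A_i$. After relabelling,
$$
x_1=m+P,\quad x_3=m-P,\quad x_2=m+Q,\quad x_4=m-Q,\qquad 0\le Q\le P\le m .
$$
Here $m>0$, because the vertices are distinct.

Write $\Delta f=f_1-f_2+f_3-f_4$. The second and third coordinates of $A_1+A_3=A_2+A_4$ give
$$
2(P^2-Q^2)+4\varepsilon\,\Delta r=0,\qquad 6m(P^2-Q^2)+9\varepsilon\,\Delta(xr)=0. \tag{3}
$$
Eliminating $P^2-Q^2$ yields
$$
\Delta w=0,\qquad\text{where } w=(4m-3x)\,r. \tag{4}
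$$

### Step 1: $P\ge m/21$

Suppose otherwise. Then all $x_i$ lie in
$$
J=\left(\tfrac{20}{21}m,\tfrac{22}{21}m\right)\cap(0,1].
$$
On $J$ we have $4m-3x>\frac67m$. So the four planar points $(x_i,w_i)$ are distinct. They lie on the set
$$
\Lambda=\{(x,w):x\in J,\ |w|=\omega(x)\},
$$
where
$$
\omega(x)=2q(x)\sqrt{1-x},\qquad q(x)=x^{5/2}(4m-3x).
$$

We have $q'=x^{3/2}\left(10m-\frac{21}2x\right)$ and $q''=x^{1/2}\left(15m-\frac{105}4x\right)$. Hence on $J$,
$$
q>\tfrac67m\,x^{5/2},\qquad -m\,x^{3/2}<q'<0,\qquad q''<-10m\,x^{1/2}.
$$
In particular $(q')^2+qq''<0$. For $x\in J$ with $x<1$, put $\lambda=1/(2(1-x))$. Then
$$
\frac{\omega'}{\omega}=\frac{q'}q-\lambda<0,\qquad
\frac{\omega''}{\omega}=-\Bigl(\lambda+\frac{q'}q\Bigr)^2+\frac{(q')^2+qq''}{q^2}<0 .
$$
So $\omega$ is strictly decreasing and strictly concave on $J$.

It follows that for each $(x_0,w_0)\in\Lambda$ there is a real number $\kappa$ such that
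$$
x<x_0+\kappa(w-w_0)\quad\text{for all other }(x,w)\in\Lambda. \tag{5}
$$
If $w_0>0$, take $\kappa=1/\omega'(x_0)$ and use
$$
w\le\omega(x)\le w_0+\omega'(x_0)(x-x_0),
$$
where at least one inequality is strict. The case $w_0<0$ is symmetric. If $w_0=0$, then $x_0=1$ and $\kappa=0$ works.

By (4), the intervals spanned by $w_1,w_3$ and by $w_2,w_4$ have the same midpoint, so one contains the other. Suppose the first contains the second; the other case is the same with the diagonals exchanged. For some $\tau\in[0,1]$,
$$
w_2=(1-\tau)w_1+\tau w_3,\qquad w_4=\tau w_1+(1-\tau)w_3 .
$$
Apply (5), based at $(x_2,w_2)$ and then at $(x_4,w_4)$, to the first and third points. Taking these convex combinations gives
$$
(1-\tau)x_1+\tau x_3<x_2,\qquad \tau x_1+(1-\tau)x_3<x_4 .
$$
Their sum contradicts $x_1+x_3=x_2+x_4$.

### Step 2: the side ratio

By Step 1,
$$
|A_1-A_4|\ge P+Q\ge m/21 .
$$
By (3) and $|r_i|\le x_i^2$,
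$$
P^2-Q^2\le2\varepsilon\sum x_i^2=2\varepsilon(4m^2+2P^2+2Q^2)\le16\varepsilon m^2 .
$$
Hence $x_1-x_2=P-Q\le336\,\varepsilon m$.

We also have $0\le x_i\le1$ and $|x_ir_i|\le|r_i|\le x_i\le2m$. Summing the differences of the three coordinates gives
$$
|A_1-A_2|\le(1+2+3)(P-Q)+(4+9)\,\varepsilon\cdot4m\le2068\,\varepsilon m .
$$
The side ratio is therefore at most $21\cdot2068\,\varepsilon<50000\,\varepsilon\le\frac12$. ∎

**Remark.** The proof is unchanged if the third coordinate is multiplied by any factor in $(0,1]$. So rhombus-free curves come arbitrarily close, in the $C^\infty$ topology on maps, to a planar Jordan curve.

## 5. Proof of Theorem C

### Part 1

Let $\delta=1/100$, and define
$$
\alpha(x)=\begin{cases}8+x,&-8\le x\le2,\\ 20-5x,&2\le x\le4,\\ 0,&4\le x\le8,\end{cases}
\qquad
\beta(x)=\max\left\{0,\ \tfrac72-\left|x+\tfrac{13}2\right|\right\}.
$$
Note that $\beta>0$ exactly on $(-10,-3)$. Consider the open polygonal arcs
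$$
U=\{(x,\ 8-|x|,\ \delta\alpha(x)):-8<x<8\},
$$
$$
L=\{(x,\ \delta\beta(x),\ 7-|x+3|):-10<x<4\}.
$$
Let $\Gamma$ be the union of $U$, $L$, and the segments $[-10,-8]$ and $[4,8]$ of the $x$-axis.

All points of $\Gamma$ have $y,z\ge0$. Moreover,
$$
z\le2\delta y\ \text{ on }U\text{ and the axis},\qquad y\le\delta z\ \text{ on }L\text{ and the axis}. \tag{6}
$$
Only points of the axis satisfy both inequalities. Thus $U$ and $L$ are disjoint, and $\Gamma$ is a simple closed polygon with nine vertices.

Let $D=(d,0,0)$ with $6.5\le d\le7.5$. Suppose $A,B,C,D$ are distinct points of $\Gamma$ with $A+B=C+D$. Write $a,b,c$ for the first coordinates of $A,B,C$. Then
$$
a+b=c+d,\qquad y_A+y_B=y_C,\qquad z_A+z_B=z_C. \tag{7}
$$
If $C$ is on the axis, so are $A$ and $B$, and the parallelogram is flat. We rule out all other possibilities.

By (6) and (7), if $C\in U$ then $A$ or $B$ lies in $U$, and likewise for $L$. So we may assume that $A$ lies on the same arc as $C$. Below, $t^\pm=\max(\pm t,0)$.

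**Case 1: $A,B,C\in U$.** The $y$-equation reads $|a|+|b|=|c|+8$. With $h=(8-d)/2\in[\frac14,\frac34]$, we obtain
$$
a^++b^+=c^++8-h,\qquad a^-+b^-=c^-+h .
$$
So $a$ and $b$ have opposite signs, say $a>0>b$. Then $a=c^++8-h>4$ and $b=-c^--h$. Since $a<8$, we have $c<h<2$. Hence
$$
\alpha(a)+\alpha(b)-\alpha(c)=b-c=-h-c^+\ne0,
$$
contradicting the $z$-equation.

**Case 2: $A,C\in U$ and $B\notin U$.** If $B\in L$, then $z_B\le z_C\le0.1$, so $b\le-9.9$ or $b\ge3.9$. The first option gives $a-c=d-b>16$, which is impossible. Thus $B$ is on the axis, or $B\in L$ with $b\ge3.9$.

In both situations $y_B=0$, so $|a|=|c|$. Since $A\ne C$, we get $c=-a$ and $a=(d-b)/2\ne0$. The $z$-equation becomes
$$
z_B=\delta\bigl(\alpha(-a)-\alpha(a)\bigr).
$$
If $b\le-8$, then $z_B=0$ and $7<a<8$, while the right side is $\delta(8-a)>0$. Otherwise $3.9\le b\le8$, so $|a|<2$ and $z_B=-2\delta a$. This forces $z_B>0$ and $a<0$. But $z_B>0$ implies $b<4<d$, so $a>0$, a contradiction.

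For the last two cases put $\bar a=a+3$, $\bar b=b+3$ and $\bar c=c+3$.

**Case 3: $A,B,C\in L$.** Here $|\bar a|+|\bar b|=|\bar c|+7$ and $\bar a+\bar b=\bar c+d+3$. Adding these gives $\bar a^++\bar b^+>7$, so $\bar a,\bar b>0$. Subtracting then gives $\bar c^-=(d-4)/2>0$. Hence $y_A=y_B=0<y_C$, contradicting (7).

**Case 4: $A,C\in L$ and $B\notin L$.** If $B\in U$, then $y_B\le y_C<0.1$, so $|b|>7.9$. The option $b<-7.9$ gives $a-c>14$, which is impossible. Thus $B$ is on the axis, or $B\in U$ with $b>7.9$.

In both situations $z_B=0$, so $\bar c=-\bar a\ne0$. Exactly one of $y_A,y_C$ is then nonzero, and by (7) it is $y_C$. Hence $\bar a>0$ and $y_B>0$. The latter gives $b>7.9$, so $2\bar a=d-b<0$, a contradiction.

This proves part 1. ∎

### Part 2

We first record a consequence of Section 3 that holds for all Jordan curves.

**Lemma 4.** Suppose a Jordan curve $\gamma$ in $\mathbb R^3$ inscribes no ordered rhombus. Then there is $t_0\in\mathbb T$ such that every interval around $t_0$ contains parameters $t_1<t_2<t_3<t_4$ whose images $A_i=\gamma(t_i)$ satisfy
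$$
A_1+A_3=A_2+A_4,\qquad |A_3-A_2|<|A_2-A_1|. \tag{8}
$$

*Proof.* The set $F$ has type (II), and $\rho\ne1$ on $F$. Replacing $F$ by $-F$ if necessary, we may assume $\ell_+<\ell_-$ throughout $F$. Take $s_n\to\mathbf1$ in $F$. By (2), both side lengths tend to zero. Along a subsequence, all four cuts therefore converge to one point $t_0$.

Label the cuts $t_1<t_2<t_3<t_4$ near $t_0$. For large $n$ the long arc from $t_4$ to $t_1$ is positive, since $s_n\to\mathbf 1$. Thus $(t_1,t_2)$ is negative and $(t_2,t_3)$ is positive, which gives (8). ∎

Since $A_2-A_1=-(A_4-A_3)$, no linear functional is strictly monotone along $\gamma$ near $t_0$. So Lemma 4 also recovers Makeev's theorem for embedded curves, under a local monotonicity hypothesis of the kind introduced by Stromquist [11].

Now let $\gamma$ be piecewise real-analytic. Rhombi are not flat, so we may assume that Lemma 4 applies. Normalize $t_0=0$ and $\gamma(0)=0$. For small $t\ge0$,
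$$
\gamma(-t)=v_-t^{n_-}+\cdots,\qquad \gamma(t)=v_+t^{n_+}+\cdots,\qquad v_\pm\ne0 .
$$
The vectors $v_\pm$ are positive multiples of each other. Otherwise some linear functional would be negative on $v_-$ and positive on $v_+$, and hence strictly monotone along $\gamma$ near $0$.

Choose coordinates in which $v_\pm$ point along the positive $x$-axis. The two branches are then graphs over an interval $[0,\eta]$, given by convergent Puiseux series in $x$. They are distinct, so for some transverse coordinate $y$ the corresponding functions $f_-$ and $f_+$ differ. After shrinking $\eta$ and possibly replacing $y$ by $-y$, we may assume that

- $f_--f_+$ has no zero on $(0,\eta]$;
- $f_+$ is convex on $[0,\eta]$.

Take a parallelogram satisfying (8) on these two branches, and suppose it is flat. A plane $x=\text{const}$ meets the branches in at most two points. So the first coordinates $x_i$ of the vertices are distinct, and on their line $y=g(x)$ for an affine function $g$.

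Along the curve, $x$ first decreases and then increases. Together with (8), this gives
$$
x_1-x_2=x_4-x_3>|x_3-x_2| .
$$
Reversing the parametrization exchanges $A_1$ with $A_4$, $A_2$ with $A_3$, and the two branches. For small $\eta$ both $f_+$ and $f_-$ are convex or concave, so the two assumptions above can be restored by a choice of the sign of $y$. We may therefore assume $x_2<x_3$, and then
$$
x_2<x_3<x_1<x_4 .
$$
Since $x_1>x_2$, the vertex $A_1$ is on the branch $t<0$. Since $x_3>x_2$, the vertices $A_3,A_4$ are on the branch $t>0$.

The convex function $f_+-g$ vanishes at $x_3$ and $x_4$. Hence $f_+(x_1)\le g(x_1)=f_-(x_1)$. It follows that $f_+<f_-$ on all of $(0,\eta]$, and in particular $f_+-g$ is negative at $x_1$. By convexity it is positive at $x_2$. Thus
$$
g(x_2)<f_+(x_2)\le f_-(x_2),
$$
and $A_2$ lies on neither branch. This contradiction shows that the parallelogram is not flat. ∎
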